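\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A short proof of Roth's theorem in the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Green's theorem that a set of primes of positive relative upper density contains three terms in arithmetic progression. Apart from Roth's theorem in the integers, it uses only Parseval's identity and the elementary estimates of Chebyshev and Mertens. The main point is that a union of short arcs has many disjoint rational translates. This one observation replaces the circle method, the enveloping sieve and the correlation estimates of earlier proofs. We also recover Green's quantitative bound, in a slightly stronger form, and the Hardy--Littlewood majorant property of the primes.
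\end{abstract}

\maketitle

\section{Introduction}

By a 3AP we mean a progression $x,x+d,x+2d$ with $d>0$. Van der Corput \cite{vdC} showed in 1939 that there are infinitely many of these in the set $\mathcal{P}$ of primes. In 1953 Roth \cite{Roth} found them in every dense set of integers.

\begin{proposition}[Roth]\label{roth}
There is an absolute constant $C_0$ such that, if $0<\eta\leq 1$ and $M\geq\exp\exp(C_0/\eta)$, then every subset of $[M]=\{1,\dots,M\}$ with at least $\eta M$ elements contains a \emph{3AP}.
\end{proposition}

Green \cite{Green} proved a theorem which includes both results in their qualitative forms, and our purpose is to give a simpler proof of it. We write $\log_j$ for the $j$-fold iterated logarithm.

\begin{theorem}\label{main}
If $n$ is large and $A_0\subseteq\mathcal{P}\cap[n]$ contains no \emph{3AP}, then
\[ |A_0|\ll \frac{1}{\log_4 n}\cdot\frac{n}{\log n}. \]
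In particular, a set of primes with positive upper density relative to $\mathcal{P}$ must contain a \emph{3AP}.
\end{theorem}

The second assertion is \cite[Theorem 1.4]{Green}, and it follows from the first by Chebyshev's bound $\pi(n)\gg n/\log n$. Green obtained the first assertion with the larger factor $(\log_5n/\log_4n)^{1/2}$ in place of $1/\log_4 n$. His other theorem, the majorant property, will cost us only a few extra lines.

\begin{theorem}[Bourgain \cite{Bourgain}, Green \cite{Green}]\label{majorant}
Let $s\geq2$ be real. If $|a_p|\leq1$ for all primes $p\leq N$, then
\[ \Big\Vert\sum_{p\leq N}a_pe(p\theta)\Big\Vert_{L^s(\T)}\ll_s\Big\Vert\sum_{p\leq N}e(p\theta)\Big\Vert_{L^s(\T)}. \]
\end{theorem}

We know of three kinds of proof of Green's theorem. The first transfers Roth's theorem to the primes by Fourier analysis. It needs two arithmetic inputs: a restriction estimate, and a bound for a smoothed copy of the primes. Green derived these from the Siegel--Walfisz theorem, Vinogradov's minor arc estimates and Brun's sieve. Green and Tao \cite{GT} showed that one can work instead with an enveloping sieve, that is, a majorant built from Selberg's weights, whose Fourier expansion is then computed and estimated. Ramar\'e \cite{Ramare} streamlined and sharpened the resulting proof of the restriction estimate. Helfgott and de Roton \cite{HdR} took the restriction estimate from \cite{GT} and obtained the second input from the upper bound sieve for prime pairs.

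The second kind of proof goes through a relative Szemer\'edi theorem, as in the account of Conlon, Fox and Zhao \cite{CFZ}. It needs a dense model theorem, a sparse counting lemma and asymptotics for correlations of sieve weights. The third kind improves Proposition \ref{roth} until it applies to all sets as dense as the primes. This much deeper task was first accomplished by Bloom and Sisask \cite{BS}; see also Kelley and Meka \cite{KM} and Raghavan \cite{Raghavan}. These three papers, as well as \cite{HdR} and its refinement by Naslund \cite{Naslund}, give far better bounds than Theorem \ref{main}. Our aim is simplicity alone.

The proof below is of the first kind, but no majorant is constructed, and no exponential sum or correlation has to be evaluated. Both arithmetic inputs come from a single inequality, Proposition \ref{key}, which is proved from scratch in less than a page.

Much is borrowed. The passage to a residue class, the smoothing by a Bohr set and the use of Varnavides's argument \cite{Var} follow Green. The idea that an $\ell^2$ bound for the smoothed function suffices is due to Helfgott and de Roton. Proposition \ref{key} is an integral variant of an inequality of Ramar\'e \cite[Theorem 1.1]{Ramare}, which was extended to general sifted sets by Bera and Viswanadham \cite{BV}. Both papers prove it with the enveloping sieve, and deduce restriction estimates by considering level sets. Ramar\'e's proof also leaves the small primes unsieved, and uses the fact that at most one fraction of small denominator is close to the difference of two given frequencies. Finally, Montgomery's inequality \cite{Montgomery} is a known means of saving a logarithm in $L^2$ estimates on the \emph{major arcs}; see Tao \cite{Tao}, and \cite[Theorem 5.3]{RamareBook} for an earlier bound of this type.

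Two steps we have not found in the literature. One is to discard a prime for each pair of arcs, which makes the major arc argument work for \emph{arbitrary} arcs. The other is to read off the $\ell^2$ bound from the same inequality.

\section{Preliminaries and a sketch of the proof}

Write $\T=\mathbb{R}/\Z$ and $e(\theta)=e^{2\pi i\theta}$, and let $\Vert\theta\Vert$ be the distance from $\theta$ to the nearest integer. The letter $p$ always denotes a prime. Implied constants are absolute unless a subscript indicates otherwise. For a finitely supported $f:\Z\to\mathbb{C}$ put $\wh f(\theta)=\sum_xf(x)e(x\theta)$. Norms on $\Z$ are taken with counting measure, so that Parseval's identity reads $\int_\T|\wh f|^2=\Vert f\Vert_2^2$.

We use three elementary facts, all of which may be found in \cite{HW}. The first is Mertens's bound $\prod_{p\leq t}(1-1/p)^{-1}\ll\log t$ for $t\geq2$. The second is Chebyshev's bound $\pi(t)\geq t/(2\log t)$ for large $t$. The third is that the primitive $q$th roots of unity sum to $\mu(q)$.

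Let $N>32$ and $W\geq2$ be integers, and put $Q=N^{1/5}$. Call a subset of $[N]$ \emph{$W$-sifted} if it omits a residue class modulo $p$ for every prime $p$ with $W<p\leq Q$.

\begin{proposition}\label{key}
Let $f$ be supported on a $W$-sifted subset of $[N]$. Let $E\subseteq\T$ be a union of $k\geq1$ arcs, each of length at most $1/N$. Then
\[ \int_E|\wh f|^2\ll\frac{\log(kW)}{\log N}\Vert f\Vert_2^2. \]
\end{proposition}

The reason is that any mass of $|\wh f|^2$ on $E$ forces further mass on the translates $E+a/q$. Once a few primes are barred from dividing $q$, these translates are disjoint, so $E$ can hold only a small share of the total. The details are in \S\ref{sec3}.

The factor $1/\log N$ makes up for the sparseness of the primes. In \S\ref{sec4} we apply the proposition to the set where $\wh f$ is large. The slow growth in $k$ gives the restriction estimate. Moreover, the bound is essentially constant while $k$ is at most a power of $W$, and in \S\ref{sec5} this shows that a smoothed copy of $f$ is spread over a dense set of integers. Roth's theorem then applies to that set.

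\section{An $L^2$ estimate on a union of arcs}\label{sec3}

Let $f$ be as in Proposition \ref{key}. A starred sum runs over the reduced residues $a$ modulo $q$.

\begin{lemma}[Montgomery]\label{mont}
If $q\leq Q$ is squarefree and has no prime factor $p\leq W$, then for all $\theta\in\T$,
\[ \frac{1}{\phi(q)}|\wh f(\theta)|^2\leq\sideset{}{^*}\sum_a|\wh f(\theta+a/q)|^2. \]
\end{lemma}

\begin{proof}
By the Chinese remainder theorem there is an integer $u$ such that $(x-u,q)=1$ whenever $f(x)\neq0$. For these $x$ we have $\sum_a^*e(a(x-u)/q)=\mu(q)=\pm1$. Multiplying by $f(x)e(x\theta)$ and summing over $x$ gives
\[ \mu(q)\wh f(\theta)=\sideset{}{^*}\sum_ae(-au/q)\wh f(\theta+a/q). \]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Distinct rational points of $\T$ with denominators at most $Q^2$ are at least $Q^{-4}>2/N$ apart. The set $E-E$ is a union of $k^2$ arcs of length at most $2/N$, so it contains at most $k^2$ such points. For each of these other than $0$, choose one prime dividing its denominator in lowest terms. Let $S$ consist of the chosen primes and the primes up to $W$. Let $\mathcal{Q}$ be the set of squarefree $q\leq Q$ with no prime factor in $S$.

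The translates $E+a/q$, with $q\in\mathcal{Q}$ and $a$ a reduced residue modulo $q$, are pairwise disjoint. Indeed, if two of them met, then $a/q-a'/q'$ would be a non-zero point of $E-E$ with denominator dividing $qq'\leq Q^2$. The prime chosen for this point would divide $qq'$, contrary to the definition of $\mathcal{Q}$. So Lemma \ref{mont} and Parseval's identity give
\begin{equation}\label{packing}
\sum_{q\in\mathcal{Q}}\frac1{\phi(q)}\int_E|\wh f|^2\leq\sum_{q\in\mathcal{Q}}\ \sideset{}{^*}\sum_a\int_{E+a/q}|\wh f|^2\leq\Vert f\Vert_2^2.
\end{equation}

For squarefree $q$, the number $1/\phi(q)$ is the sum of $1/j$ over all positive integers $j$ having the same prime factors as $q$. Every positive integer up to $Q$ is such a $j$, for some $q\in\mathcal{Q}$, multiplied by powers of primes in $S$. Hence
\begin{equation}\label{harmonic}
\prod_{p\in S}\Big(1-\frac1p\Big)^{-1}\sum_{q\in\mathcal{Q}}\frac1{\phi(q)}\geq\sum_{j\leq Q}\frac1j\geq\frac15\log N.
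\end{equation}
The set $S$ has at most $t=k^2+W$ elements. Those exceeding $t$ contribute at most $(1-1/t)^{-t}\leq4$ to the product. By Mertens's bound the others contribute $O(\log t)$, which is $O(\log(kW))$. The result now follows from \eqref{packing} and \eqref{harmonic}.
\end{proof}

\section{Restriction and majorant estimates}\label{sec4}

For $0<\delta\leq1$ write $E_\delta=\{\theta\in\T:|\wh f(\theta)|>\delta\}$.

\begin{proposition}\label{spectrum}
Let $f$ be supported on a $W$-sifted subset of $[N]$. Suppose that $1\leq K\leq W$ and that
\begin{equation}\label{norms}
\Vert f\Vert_1\leq1,\qquad\Vert f\Vert_2^2\leq\frac{K\log N}{N\log W}.
\end{equation}
Then $E_\delta$ can be covered by $O(K^2\delta^{-6})$ arcs of length at most $\delta/N$, and
\begin{equation}\label{level}
\int_{E_\delta}|\wh f|^2\ll\frac KN\cdot\frac{\log(W/\delta)}{\log W}.
\end{equation}
Furthermore, for every $s>2$,
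\begin{equation}\label{restriction}
\int_\T|\wh f|^s\ll_s\frac KN.
\end{equation}
\end{proposition}

\begin{proof}
Cut $\T$ into $\lceil4\pi N/\delta\rceil$ equal arcs. Suppose that $k$ of them meet $E_\delta$, and let $E$ be their union. We may assume that $k\geq1$. The derivative of $\wh f$ is at most $2\pi N$ in modulus, so $|\wh f|\geq\delta/2$ throughout $E$. By Proposition \ref{key},
\begin{equation}\label{bootstrap}
\frac{k\delta^3}{N}\ll\int_E|\wh f|^2\ll\frac KN\cdot\frac{\log(kW)}{\log W}.
\end{equation}
The last fraction is $O(\sqrt k)$, and therefore $k\ll K^2\delta^{-6}$. Since $K\leq W$, it follows that $\log(kW)\ll\log(W/\delta)$. Putting this back into \eqref{bootstrap} gives \eqref{level}.

Finally, $|\wh f|\leq1$ everywhere, so Fubini's theorem and \eqref{level} give
\[ \int_\T|\wh f|^s=(s-2)\int_0^1\delta^{s-3}\Big(\int_{E_\delta}|\wh f|^2\Big)d\delta\ll_s\frac KN\int_0^1\delta^{s-3}\log(2/\delta)\,d\delta. \]
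The last integral converges because $s>2$.
\end{proof}

The next deduction is not needed for Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{majorant}]
The case $s=2$ follows from Parseval's identity, so let $s>2$. The real part of $\sum_{p\leq N}e(p\theta)$ is at least $\pi(N)/2$ when $|\theta|\leq1/(6N)$. It is therefore enough to show that the left-hand side in the theorem is $O_s(\pi(N)N^{-1/s})$, and for this we may take $N$ large. Put $f(p)=a_p/\pi(N)$ for primes $Q<p\leq N$, and $f=0$ elsewhere. The support of $f$ is $2$-sifted, and Chebyshev's bound gives \eqref{norms} with $K=W=2$. By \eqref{restriction}, the primes exceeding $Q$ contribute $O_s(\pi(N)N^{-1/s})$ to the norm. The other primes contribute at most $N^{1/5}$, which is smaller.
\end{proof}

\section{Roth's theorem in the primes}\label{sec5}

Let $c>0$ be an absolute constant, to be chosen at the end, and put
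\[ K=c\log_4n,\qquad W=\lfloor(\log n)^{1/2}\rfloor,\qquad L=\lfloor(\log W)^{1/10}\rfloor. \]
We take $n$ large in terms of $c$, so that in particular $1\leq K\leq L\leq W$. The implied constants below do not depend on $c$. Suppose, for a contradiction, that $A_0\subseteq\mathcal{P}\cap[n]$ has no 3AP and that $|A_0|\geq3n/(K\log n)$. We begin, as Green does, by passing to a residue class.

\begin{lemma}\label{wtrick}
There are an integer $N=n^{1-o(1)}$ and a $W$-sifted set $A\subseteq[N]$, containing no \emph{3AP}, such that $|A|\geq N\log W/(K\log N)$.
\end{lemma}

\begin{proof}
Let $m=\prod_{p\leq W}p$ and $N=\lfloor n/m\rfloor$. Then $m\leq W^W=n^{o(1)}$, and $m/\phi(m)\geq\sum_{j\leq W}1/j\geq\log W$. At least $2n/(K\log n)$ elements of $A_0$ exceed $\sqrt n$, and all of these are coprime to $m$. So for some $b$ with $0\leq b<m$, the set
\[ A=\{x\in\Z:mx+b\in A_0,\ mx+b>\sqrt n\}\subseteq[N] \]
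satisfies
\[ |A|\geq\frac{2n}{K\phi(m)\log n}\geq\frac{N\log W}{K\log N}. \]
Clearly $A$ has no 3AP. If $W<p\leq N^{1/5}$, then $mx+b\equiv0\pmod p$ defines a residue class modulo $p$. The set $A$ omits this class, because $p<\sqrt n$.
\end{proof}

Put $f=1_A/|A|$, so that $f$ satisfies the hypotheses of Proposition \ref{spectrum}. We count progressions by means of
\[ T(f)=\sum_{x+z=2y}f(x)f(y)f(z)=\int_\T\wh f(\theta)^2\wh f(-2\theta)\,d\theta. \]
As $A$ has no 3AP, only the terms with $x=y=z$ contribute, and so
\begin{equation}\label{trivial}
T(f)=|A|^{-2}=N^{-2+o(1)}.
\end{equation}

\begin{lemma}\label{model}
There is a function $g\geq0$, supported on $[2N]$, such that
\[ \Vert g\Vert_1=1,\qquad\Vert g\Vert_2^2\ll\frac KN,\qquad|T(f)-T(g)|\ll\frac{K}{L^{1/2}N}. \]
\end{lemma}

\begin{proof}
By Proposition \ref{spectrum}, the set $E_{1/L}$ is covered by $k\ll K^2L^6$ arcs of length at most $1/(LN)$. Since $n$ is large we have $k\leq L^9$, and hence $L^k\leq\exp(L^{10})\leq W$. Choose points $\theta_1,\dots,\theta_k$, one in each arc, and cut $\T^k$ into $L^k$ boxes of side $1/L$. Some box contains $(y\theta_1,\dots,y\theta_k)$ for at least $N/W$ values of $y\in[N]$. Subtract the least of these values from each of them. This gives a set $B\subseteq\{0,\dots,N-1\}$ such that $|B|\geq N/W$ and $\Vert y\theta_i\Vert\leq1/L$ for all $y\in B$ and all $i$. Consequently
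\begin{equation}\label{bohr}
\Vert y\theta\Vert\leq2/L\qquad(y\in B,\ \theta\in E_{1/L}).
\end{equation}

Let $\beta=1_B/|B|$ and $g=f*\beta$. Then $g$ is non-negative, is supported on $[2N]$ and has sum $1$. Also $\wh g=\wh f\,\wh\beta$, where $|\wh\beta|\leq1$ and $\int_\T|\wh\beta|^2=1/|B|$. Applying \eqref{level} with $\delta=1/W$, we obtain
\[ \Vert g\Vert_2^2=\int_\T|\wh f|^2|\wh\beta|^2\leq\int_{E_{1/W}}|\wh f|^2+\frac1{W^2|B|}\ll\frac KN. \]

Next consider $|\wh f-\wh g|=|\wh f|\,|1-\wh\beta|$. This is at most $4\pi/L$ on $E_{1/L}$, by \eqref{bohr}, and at most $2/L$ elsewhere. It is also at most $2|\wh f|$. Taking the geometric mean of the two bounds shows that $|\wh f-\wh g|\ll L^{-1/2}|\wh f|^{1/2}$ everywhere. Changing one factor at a time, and using $|\wh g|\leq|\wh f|$, we deduce that
\[ \big|\wh f(\theta)^2\wh f(-2\theta)-\wh g(\theta)^2\wh g(-2\theta)\big|\ll L^{-1/2}\big(|\wh f(\theta)|^{5/2}+|\wh f(-2\theta)|^{5/2}\big). \]
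The map $\theta\mapsto-2\theta$ preserves measure on $\T$. So the last claim follows on integrating and applying \eqref{restriction} with $s=5/2$.
\end{proof}

To bound $T(g)$ from below we need the counting form of Roth's theorem. We include the usual averaging argument.

\begin{lemma}[Varnavides]\label{varn}
There is an absolute constant $C$ such that, if $D\subseteq[Y]$ and $|D|\geq\eta Y>0$, then $T(1_D)\geq\exp(-\exp(C/\eta))Y^2$.
\end{lemma}

\begin{proof}
Let $M=\lceil\exp\exp(4C_0/\eta)\rceil$. It suffices to show that $T(1_D)\geq\eta Y^2/(4M^3)$. If $Y<M$, the terms with $x=y=z$ already give this. Otherwise, consider the progressions $\{a+d,\dots,a+Md\}$ with $-Y\leq a<Y$ and $1\leq d\leq Y/M$. There are at least $Y^2/M$ of them. For fixed $d$, each element of $D$ lies in exactly $M$ of the $2Y$ progressions, so on average a progression contains at least $\eta M/2$ elements of $D$. Hence a proportion at least $\eta/4$ of the progressions contain $\eta M/4$ or more elements of $D$. By Proposition \ref{roth}, each of these contains a 3AP from $D$. A given 3AP arises at most $M^2$ times, since the positions of its first two terms determine $a$ and $d$.
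\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g$ be as in Lemma \ref{model}, and let $D$ be the set of $x\in[2N]$ with $g(x)\geq1/(4N)$. The sum of $g$ outside $D$ is at most $1/2$. By the Cauchy--Schwarz inequality,
\[ \frac14\leq\Big(\sum_{x\in D}g(x)\Big)^2\leq|D|\,\Vert g\Vert_2^2, \]
and so $|D|\gg N/K$. Lemma \ref{varn} now gives
\[ T(g)\geq(4N)^{-3}T(1_D)\geq\exp(-\exp(C_1K))N^{-1} \]
for an absolute constant $C_1$. On the other hand, \eqref{trivial} and Lemma \ref{model} give $T(g)\ll KL^{-1/2}N^{-1}$. Thus
\begin{equation}\label{final}
\exp(-\exp(C_1K))\ll KL^{-1/2}.
\end{equation}
Choose $c=1/(2C_1)$. The left-hand side of \eqref{final} is then $\exp(-(\log_3n)^{1/2})$, while the right-hand side is $\exp(-(\frac1{20}+o(1))\log_3n)$. For large $n$ this is a contradiction.
\end{proof}

We end with two remarks. First, the qualitative part of Theorem \ref{main} needs only the qualitative form of Roth's theorem. One keeps $K$ fixed, so that the left-hand side of \eqref{final} is replaced by a positive constant depending on $K$, while the right-hand side tends to zero.

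Secondly, primality was used only in Lemma \ref{wtrick}, and only to supply omitted residue classes. The bound of Theorem \ref{main} therefore holds for every subset of $[n]$ that has no 3AP and omits some residue class modulo each prime $p\leq n^{1/5}$.

\end{document}
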